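\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb S^1}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H(\varphi)}
\newcommand{\FF}{\mathcal F(\varphi)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Optimal weighted estimates for diffeomorphic extensions]{Optimal weighted estimates for diffeomorphic extensions onto arbitrary Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be any Jordan domain and $\varphi:\T\to\partial\Omega$ a homeomorphism. For every $p\ge1$ and every power-logarithmic weight we decide when $\varphi$ has a diffeomorphic extension of finite weighted $p$-energy. Below the critical power, one diffeomorphism minimizes all these energies up to constant factors. We also prove that injectivity costs no energy: the infimum over diffeomorphic extensions equals the infimum over all Sobolev extensions with values in $\overline\Omega$.
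\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded Jordan domain and let $\varphi:\T\to\partial\Omega$ be a homeomorphism. For convex $\Omega$, the Rad\'o--Kneser--Choquet theorem says that the harmonic extension of $\varphi$ is a diffeomorphism, and the integrability of its derivative was determined in \cite{AIMO,V,IMS}. Koskela, Wang and Xu \cite{KWX} treated internal chord-arc targets. For the same targets Xu \cite{X} estimated the weighted energies $I_1$ and $I_2$ defined below when $p>1$, leaving open the case $\alpha=-1$, $\lambda<-1$. His proof transfers the harmonic extension to $\Omega$ by a map that is bi-Lipschitz for the internal distance.

A general Jordan domain admits no such map, and $\varphi$ may have Sobolev extensions none of which is a homeomorphism \cite{KO}. Without weights the existence problem is now solved. Let $\lambda_\Omega(x,y)$ be the infimum of the lengths of curves from $x$ to $y$ that lie in $\Omega$ apart from their endpoints. Koski, Onninen and Xu \cite{KOX} proved for $1<p<\infty$ that a homeomorphic $W^{1,p}$-extension exists exactly when
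\[
\int_{\T}\int_{\T}\frac{\lambda_\Omega^p(\varphi(\xi),\varphi(\eta))}{|\xi-\eta|^p}\,|d\xi|\,|d\eta|<\infty .
\]
Koskela, Li, Zhou and Zhu \cite{KLZZ} found the criterion for $p=1$, and Zhu \cite{Z} studied Orlicz classes for $\Omega=\D$. In this paper we solve the weighted problem for all Jordan domains, and we identify the exact infimum of the energy.

Put $\delta(z)=1-|z|$ and $L(t)=\log(2/t)$. For $p\ge1$, $\alpha,\lambda\in\R$ and $m\in\{1,2\}$ let
\[
(\Phi(t),w(t))=\begin{cases}(t^p,\ t^\alpha L^\lambda(t))&\text{if }m=1,\\
(t^p\log^\lambda(e+t),\ t^\alpha)&\text{if }m=2.\end{cases}
\]
If $m=2$ and $p=1$ we always assume $\lambda\ge0$, so that $\Phi$ grows at least linearly. Define
\[
\E(g)=\int_\D\Phi(g(z))\,w(\delta(z))\,dz,\qquad I_m(u)=\E(|Du|),
\]
\[
\U_m(\varphi)=\int_{\T}\int_{\T}\Phi\Big(\frac{\lambda_\Omega(\varphi(\xi),\varphi(\eta))}{|\xi-\eta|}\Big)\,w\Big(\frac{|\xi-\eta|}2\Big)\,|d\xi|\,|d\eta| .
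\]
Here $|Du|$ is either the operator norm or the Hilbert--Schmidt norm. The integral $\U_2$ is called $\U$ in \cite{X}. We write
\[
\varrho(a,b)=\lambda_\Omega(\varphi(e^{ia}),\varphi(e^{ib})),\qquad a,b\in\R .
\]
Let $\HH$ be the class of homeomorphisms $\overline\D\to\overline\Omega$ that extend $\varphi$ and are $C^\infty$-diffeomorphisms in $\D$. Let $\FF\supset\HH$ be the class of all $u\in W^{1,1}_{\rm loc}(\D,\R^2)$ with values in $\overline\Omega$ and with limit $\varphi$ along almost every radius. Such maps need not be injective or continuous.

\begin{theorem}\label{A}
Let $\Omega$ be a Jordan domain and $\varphi:\T\to\partial\Omega$ a homeomorphism.
\begin{enumerate}
\item There is $h\in\HH$ such that, with an absolute constant $C$,
\begin{equation}\label{point}
|Dh(z)|\le\frac{C}{\delta(z)^3}\int_{J_z}\int_{J_z}\varrho(a,b)\,da\,db,\qquad J_z=\{a:|a-\arg z|<100\,\delta(z)\}.
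\end{equation}
For all $p\ge1$, $\alpha<p-1$, $\lambda$ and $m$, this one map satisfies
\begin{equation}\label{comp}
I_m(h)\approx\U_m(\varphi)\approx\inf_{u\in\FF}I_m(u),
\end{equation}
with constants depending only on $p,\alpha,\lambda$. The bound $I_m(h)\lesssim\U_m(\varphi)$ holds for all $\alpha<p$.
\item Let $\alpha=p-1$. If $\lambda>p-1$, then some map in $\HH$, or equivalently some map in $\FF$, has finite energy $I_m$ if and only if
\begin{equation}\label{crit}
\int_{\T}\int_{\T}\frac{\lambda^p_\Omega(\varphi(\xi),\varphi(\eta))}{|\xi-\eta|}\log^{\lambda-p}\Big(\frac4{|\xi-\eta|}\Big)\,|d\xi|\,|d\eta|<\infty .
\end{equation}
If $(p,\lambda)=(1,0)$, the same holds with \eqref{crit} replaced by $\varrho\in L^1([0,2\pi]^2)$.
\item In all remaining cases with $\alpha\ge p-1$ we have $\inf_{h\in\HH}I_m(h)=0$.
\end{enumerate}
\end{theorem}

Part (1) includes the case left open in \cite{X}. Its constants do not depend on $\Omega$, and no additive constants occur. The existence criteria of \cite{KOX} and \cite{KLZZ} are the cases $\alpha=\lambda=0$ of (1) and (2).

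If the diffeomorphism may depend on the energy, the constant in the comparison with $\FF$ can be reduced to one. In fact the comparison holds at almost every point and in every direction, up to an error of small energy.

\begin{theorem}\label{B}
Let $\Omega$, $\varphi$ and $p,\alpha,\lambda,m$ be arbitrary as above. For every $u\in\FF$ with $I_m(u)<\infty$ and every $\ep>0$ there are $h\in\HH$ and $g\ge0$ with $\E(g)<\ep$ and
\begin{equation}\label{dom}
|Dh(z)\zeta|\le|Du(z)\zeta|+g(z)\qquad\text{for a.e. }z\text{ and all unit vectors }\zeta .
\end{equation}
Consequently, if $\Phi$ is increasing,
\begin{equation}\label{equal}
\inf_{h\in\HH}I_m(h)=\inf_{u\in\FF}I_m(u).
\end{equation}
\end{theorem}

The function $\Phi$ is increasing whenever $m=1$ or $\lambda\ge-p$. Otherwise it becomes increasing when $e$ is replaced by a larger constant, which does not affect the proofs. We do not treat $p=\infty$.

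We use several ideas from earlier work. Hyperbolic crosscuts controlled by the Gehring--Hayman inequality were used for this extension problem in \cite{KKO,KO}. The sparse layers in the proof of Theorem \ref{A} (2) follow Gagliardo's trace construction \cite{G}. Our way of removing folds is a variant of the results of Petrunin and Stadler on metric-minimizing and saddle maps \cite{PS1,PS2}, and the rotating line in its proof goes back to Kneser.

Section 2 collects preliminaries. Section 3 proves a version of Theorem \ref{B} for Lipschitz data. Theorems \ref{A} and \ref{B} are proved in Sections 4 and 5. Section 6 gives examples, including a replacement for the integral $\mathcal V$ of \cite{X} that works for every $p>1$.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Length is denoted by $\ell$. After a reflection of $\Omega$ we may assume that $\varphi$ is positively oriented. We use precise representatives of Sobolev maps, which are absolutely continuous on almost all lines, radii and circles. A continuous surjection is \emph{monotone} if its fibers are connected.

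\subsection{Known results}
We shall use the following theorems.
\begin{enumerate}
\item[(K1)] (Gehring--Hayman, \cite[Theorem 4.20]{P}.) In a Jordan domain, a hyperbolic geodesic segment is at most $C$ times as long as any curve in the domain with the same endpoints, where $C$ is absolute.
\item[(K2)] (\cite[Theorem 2.1]{B}, \cite[Theorem 6.3]{S}.) The closure $P$ of a Lipschitz Jordan domain, with its length metric $d_P$, is a complete CAT(0) space. Hence probability measures on $P$ have barycenters. The barycenter of the unit mass at $y$ is $y$, and $d_P(\operatorname{bar}\mu,\operatorname{bar}\nu)\le W_1(\mu,\nu)$, where $W_1$ is the Wasserstein distance for $d_P$.
\item[(K3)] (\cite[Theorem 1.3]{IO}.) Let $G,\Delta$ be Jordan domains, $\Delta$ Lipschitz, and $1<q<\infty$. A monotone map $v:\overline G\to\overline\Delta$ in $W^{1,q}(G)$ is the $W^{1,q}$-limit of continuous maps of $\overline G$ that equal $v$ on $\partial G$ and take $G$ homeomorphically onto $\Delta$.
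\item[(K4)] (\cite[Theorem 1.1 and Section 3.1]{IKO}.) Let $v\in W^{1,q}_{\rm loc}(G)$, $1<q<\infty$, be a homeomorphism of a bounded planar domain $G$. There are diffeomorphisms $v_n:G\to v(G)$ such that $v_n-v$ tends to zero at $\partial G$ and $\|Dv_n-Dv\|_{L^q(G)}\to0$. If $v$ is a diffeomorphism outside a compact set, then $v_n=v$ outside a compact set.
\end{enumerate}

\subsection{The internal distance}
Let $d(x,y)\le\lambda_\Omega(x,y)$ be the infimum of the lengths of curves in $\overline\Omega$ from $x$ to $y$. It is lower semicontinuous on $\overline\Omega\times\overline\Omega$. Let $Y$ be the set of points at finite $d$-distance from $\Omega$.

\begin{lemma}\label{dist}
For distinct $x,y\in\overline\Omega$, the hyperbolic geodesic from $x$ to $y$ has length at most $Cd(x,y)$, and $d(x,y)=\lambda_\Omega(x,y)$. Moreover $\Omega$ is dense in $(Y,d)$.
\end{lemma}

\begin{proof}
Let $\Omega_n\supset\overline\Omega$ be bounded by level curves of the exterior Riemann map that tend to $\partial\Omega$. By Rad\'o's theorem \cite[Theorem 2.11]{P}, the normalized Riemann maps of $\Omega_n$ converge uniformly on $\overline\D$ to that of $\Omega$. Hence the geodesics of $\Omega_n$ from $x$ to $y$ converge to that of $\Omega$. The first claim follows from (K1) and the lower semicontinuity of length. It implies the density of $\Omega$, and also that $x,y\in Y$ if $d(x,y)<\infty$.

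On $\Omega$ we now have $d\le\lambda_\Omega\le Cd$. So $\lambda_\Omega|_{\Omega\times\Omega}$ extends to a $d$-continuous metric $d'$ on $Y$. Attaching short hyperbolic geodesics at the ends of a curve shows that $\lambda_\Omega\le d'$. To prove $d'\le d$, let $\gamma$ be a simple rectifiable arc in $\overline\Omega$. It suffices to show that $d'(\gamma(s),\gamma(t))\le\ell(\gamma|_{[s,t]})$ for $s,t$ near any interior parameter $t_0$.

This is clear if $x=\gamma(t_0)\in\Omega$, so let $x\in\partial\Omega$. The subarc of $\gamma$ through $x$ cuts a small disk about $x$ into two Jordan domains with rectifiable boundaries. The exterior of $\Omega$ misses $\gamma$ and is locally connected at $x$. Thus one of the two domains has no exterior points near $x$, and so near $x$ it lies in $\Omega$. Its Riemann map $f$ has $f'\in H^1$. Therefore $\gamma|_{[s,t]}$ is approximated in length by arcs $\theta\mapsto f(re^{i\theta})$ as $r\to1$. By the Fej\'er--Riesz inequality, these arcs are joined to $\gamma(s)$ and $\gamma(t)$ by images of radial segments whose lengths tend to zero; see \cite[Chapter 3]{Du}.
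\end{proof}

From now on $f:\overline\D\to\overline\Omega$ is a Riemann map for which $f(0)$ is the intersection of the geodesic from $\varphi(1)$ to $\varphi(-1)$ with the geodesic from $\varphi(i)$ to $\varphi(-i)$. Write $\varphi(e^{ia})=f(e^{i\psi(a)})$ with an increasing homeomorphism $\psi$ of $\R$. Our normalization gives
\begin{equation}\label{psi}
\psi(b)-\psi(a)<\pi\qquad\text{if }0<b-a<\pi/2 .
\end{equation}

\subsection{Hardy and trace inequalities}
The function $\Phi$ is doubling and comparable to an increasing convex function, so Jensen's inequality holds for it up to a constant. Also $w(t/2)\approx w(t)$. For $0<\sigma\le1$,
\begin{equation}\label{index}
\Phi(\sigma t)\lesssim\sigma^q\Phi(t),\qquad w(t)\lesssim\sigma^{-\beta}w(\sigma t).
\end{equation}
Here $\beta>\alpha$ is arbitrary, $q=1$ if $p=1$, and $q\in[1,p)$ is arbitrary if $p>1$.

\begin{lemma}
For measurable $k\ge0$ we have
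\begin{align}
\int_0^{1/2}\Phi\Big(\frac1t\int_0^tk\Big)w(t)\,dt&\lesssim\int_0^{1/2}\Phi(k)\,w\,dt&&\text{if }\alpha<p-1,\label{H1}\\
\int_0^{1/2}\Big(\int_0^tk\Big)^pL^{\lambda-p}(t)\,\frac{dt}t&\lesssim\int_0^{1/2}k^p\,t^{p-1}L^\lambda\,dt&&\text{if }\lambda>p-1.\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Choose $q,\beta$ in \eqref{index} and $\gamma\in(0,1)$ with $\beta<\gamma(q-1)$. Jensen's inequality for the measure $(1-\gamma)\sigma^{-\gamma}d\sigma$ gives
\[
\Phi\Big(\int_0^1k(\sigma t)\,d\sigma\Big)\lesssim\int_0^1\sigma^{\gamma(q-1)}\Phi(k(\sigma t))\,d\sigma .
\]
Since $\int_0^{1/2}\Phi(k(\sigma t))w(t)\,dt\lesssim\sigma^{-1-\beta}\int_0^{1/2}\Phi(k)w$, we obtain \eqref{H1}. The substitution $x=L(t)$ turns \eqref{H2} into the classical Hardy inequality $\int(\int_x^\infty K)^px^{\lambda-p}\,dx\lesssim\int K^px^\lambda\,dx$.
\end{proof}

If $\alpha=p-1$ and $\lambda\ge0$, then for both values of $m$
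\begin{equation}\label{12}
\int_\D g^p\,\delta^{p-1}L^\lambda(\delta)\,dz\lesssim1+\E(g).
\end{equation}
For $m=2$ this follows by integrating separately over $\{g\le\delta^{-1/2}\}$ and its complement. Set $N(t)=\|\varrho(\cdot,\cdot+t)\|_{L^p(0,2\pi)}$.

\begin{lemma}\label{trace}
Let $u\in\FF$. If $\alpha<p-1$, then $\U_m(\varphi)\lesssim I_m(u)$. In the cases of Theorem \ref{A} (2), $I_m(u)<\infty$ implies the condition on $\varphi$ stated there.
\end{lemma}

\begin{proof}
Put $k(a,s)=|Du((1-s)e^{ia})|$ and $A_t(a)=\frac8t\int_0^{t/8}k(a,s)\,ds$ for $0<t\le\pi$. Join $e^{ia}$ to $e^{i(a+t)}$ by two radial segments and a circular arc at depth $s\in(0,t/8)$. For almost all such paths, the image under $u$ is a curve in $\overline\Omega$, and by Lemma \ref{dist} its length is at least $\varrho(a,a+t)$. Averaging in $s$ gives
\[
\frac{\varrho(a,a+t)}t\lesssim A_t(a)+A_t(a+t)+\frac1t\int_a^{a+t}A_t .
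\]
By Jensen's inequality, $\int_0^{2\pi}\Phi(\varrho(a,a+t)/t)\,da\lesssim\int_0^{2\pi}\Phi(A_t)\,da$, and \eqref{H1} proves the first claim. By Minkowski's inequality, $N(t)\lesssim\int_0^{t/8}\|k(\cdot,s)\|_{L^p}\,ds$. This settles the case $(p,\lambda)=(1,0)$, and together with \eqref{H2} and \eqref{12} it gives \eqref{crit}.
\end{proof}

\subsection{Filling a smooth curve}
The next lemma is a smooth relative form of Kovalev's Lipschitz extension theorem \cite{K}.

\begin{lemma}\label{fill}
Let $H$ be an orientation-preserving smooth embedding of a neighborhood of $\T$ with $|DH|\le M$. Assume that $H|_{\T}$ is the positively oriented boundary of a domain $\Delta$. Then there is a diffeomorphism $F:\overline\D\to\overline\Delta$ with $F=H$ near $\T$ and $|DF|\le CM$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $k:\overline\Delta\to\overline\D$ be conformal and consider the metric $\exp(|k|^{2n})|dy|$. Its density lies between $1$ and $e$, and its curvature is nonpositive. The outer normal derivative of $|k|^{2n}$ is $2n|k'|$, so $\partial\Delta$ is strictly convex for large $n$. Thus for $o\in\Delta$ the map $\exp_o$ is a diffeomorphism of a smooth star-shaped disk onto $\overline\Delta$, and
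\[
\Gamma(re^{i\theta}):=r\exp_o^{-1}H(e^{i\theta})=rR(\theta)e^{i\Theta(\theta)},\qquad\Theta'>0 .
\]
Put $F_0=\exp_o\circ\,\Gamma$. Then $|\partial_rF_0|\le R\le e(\diam\Delta+\ell(\partial\Delta))\lesssim M$. The norm of a Jacobi field is convex, so $|\partial_\theta F_0|\le erM$. Hence $|DF_0|\lesssim M$ away from $0$.

We next remove the singularity at $0$. The map $\Gamma$ is the composition of a map that preserves circles and a map that preserves rays. Each can be interpolated to a dilation near $0$. This gives a Lipschitz diffeomorphism $\Gamma_1$ of the plane that equals $\Gamma$ for $r\ge1$. Let $\Gamma_\ep(z)=\ep\Gamma_1(z/\ep)$. Let $\kappa_\ep$ be a radial diffeomorphism of $\overline\D$ with $|D\kappa_\ep|\lesssim1$ and $\kappa_\ep(z)=2\ep z$ for $|z|\le1/2$. The diffeomorphism $F_1=\exp_o\circ\,\Gamma_\ep\circ\kappa_\ep$ equals $F_0\circ\kappa_\ep$ for $|z|\ge1/2$, and its derivative is $O(\ep)$ for $|z|\le1/2$. So $|DF_1|\lesssim M$ for small $\ep$.

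Finally let $F=\chi(\delta)H+(1-\chi(\delta))F_1$, where $0\le\chi\le1$, $\chi=1$ near $0$, $\chi(t)=0$ for $t\ge\eta$, and $|t\chi'(t)|\le\eta$. Since $|H-F_1|=O(\delta)$, we have $DF=\chi DH+(1-\chi)DF_1+O(\eta)$. On $\T$ the matrices $DH$ and $DF_1$ agree on tangent vectors, so all their convex combinations have positive determinant. For small $\eta$ it follows that $\det DF>0$ and $|DF|\lesssim M$. As $F$ is injective on $\T$, it is a diffeomorphism onto $\overline\Delta$ by degree theory.
\end{proof}

\subsection{Dyadic decomposition}
Let $r_j=1-2^{-j}$, $s_j=2\pi2^{-j}$ and $\theta_{j,k}=(k+\frac12)s_j$. The \emph{boxes} are the disk $\{|z|\le r_4\}$ and the sets
\[
Q_{j,k}=\{re^{i\theta}:r_j\le r\le r_{j+1},\ \theta_{j,k}\le\theta\le\theta_{j,k+1}\},\qquad j\ge4 .
\]
The corners of the boxes divide their boundaries into \emph{edges}. Since $|\theta_{j,k}-\theta_{j+1,l}|\ge s_j/4$, every edge of a box $Q$ has length comparable to $\diam Q$.

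\begin{lemma}\label{grid}
Let $h_1:\D\to\Omega$ be an orientation-preserving homeomorphism that is a diffeomorphism near $\{r_4\le|z|<1\}$. Then there is a diffeomorphism $h:\D\to\Omega$ such that, for every box $Q$, we have $h(Q)=h_1(Q)$ and $|Dh|\le C\ell(h_1(\partial Q))/\diam Q$ on $Q$.
\end{lemma}

\begin{proof}
Use $(r,\theta)$ as flat coordinates, and assign a small number $\ep_v>0$ to each corner $v$. Write an edge as $S=[0,l]\times\{0\}$. Choose an increasing diffeomorphism $\sigma$ of $[0,l]$ such that $h_1(\sigma(x),0)$ has speed at most $2\ell(h_1(S))/l$ and $\sigma'=\ep_v$ near each endpoint $v$. Near $S$ put $H(x,y)=h_1(\sigma(x),\tau(x)y)$, where $\tau$ is smooth, positive, small, and equal to $\ep_v$ near each endpoint $v$.

These definitions agree near the corners. The map $H$ embeds a neighborhood of each $\partial Q$ and satisfies the required bound there. Rounding the corners of $Q$, choose a smooth closed disk $Q'\subset\inte Q$ with $Q\setminus\inte Q'$ in this neighborhood. We can take $Q'$ to be the image of a round disk under a diffeomorphism with absolute bi-Lipschitz constant. Now apply Lemma \ref{fill} in each $Q'$.
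\end{proof}

\section{The case of Lipschitz data}

\begin{proposition}\label{unfold}
Let $G,\Delta$ be Lipschitz Jordan domains and $P=\overline\Delta$. Let $u:\overline G\to P$ be a Lipschitz map that takes $\partial G$ homeomorphically onto $\partial P$. Then there is a monotone Lipschitz map $v:\overline G\to P$ such that
\begin{equation}\label{short}
v=u\ \text{ on }\partial G,\qquad|Dv\,\zeta|\le|Du\,\zeta|\ \text{ a.e., for all }\zeta .
\end{equation}
\end{proposition}

\begin{proof}
The Lipschitz maps $\overline G\to P$ that satisfy \eqref{short} form a nonempty set which is compact under uniform convergence. Let $v$ minimize the Dirichlet integral in this set. It has degree $\pm1$ over $\Delta$, so it is onto. We show that its fibers are connected.

\emph{Step 1. If $S\subset P$ is a closed segment or a point, then every component of $\overline G\setminus v^{-1}(S)$ meets $\partial G$.}

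Suppose that a component $V$ does not. Then $V$ is open and $v(\partial V)\subset S$. Let $\pi$ be the Euclidean nearest point projection onto $S$. Put $v'=\pi\circ v$ in $V$ and $v'=v$ elsewhere. This is a Lipschitz map into $P$. The projection satisfies
\[
|\pi x-\pi y|^2+|(x-\pi x)-(y-\pi y)|^2\le|x-y|^2,
\]
and hence $|Dv'\zeta|^2+|D(v-v')\zeta|^2\le|Dv\,\zeta|^2$ almost everywhere. So $v'$ satisfies \eqref{short}, and minimality gives $v'=v$. This contradicts $v(V)\cap S=\emptyset$.

\emph{Step 2. Rotating segments.} Fix $y\in\Delta$ and let $F=v^{-1}(y)\subset G$. For a unit vector $\nu$, let $S_\nu$ be the maximal closed segment in $P$ through $y$ orthogonal to $\nu$. Let $H_\nu$ be the component of $P\setminus S_\nu$ that contains $y+t\nu$ for small $t>0$. We claim:
\begin{enumerate}
\item[(a)] $H_\nu\cap H_{-\nu}=\emptyset$, and $H_\nu\cap\partial P$ is connected;
\item[(b)] a compact subset of $H_\nu$ lies in $H_{\nu'}$ for all $\nu'$ near $\nu$;
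\item[(c)] for $x\in P\setminus\{y\}$, the set $\{\nu:x\in H_\nu\}$ is an open half circle.
\end{enumerate}
The first part of (a) holds because $S_\nu$ contains a crosscut through $y$. Two points of $H_\nu\cap\partial P$ can be joined by a crosscut in $H_\nu$. The segment $S_\nu$ lies on one side of it, so the boundary arc on the other side lies in $H_\nu$. This proves (a). For (b), enlarge the compact set to a continuum in $H_\nu$ that contains $y+t\nu$, and note that limits of points of $S_{\nu'}$, as $\nu'\to\nu$, lie in $S_\nu$. For (c), let $\zeta$ be the initial direction of a shortest path in $P$ from $y$ to $x$. If $\nu\cdot\zeta>0$, the path never returns to $S_\nu$, since otherwise a segment would shorten it. So $x\in H_\nu$. By (a) and (b), $x\notin H_\nu$ if $\nu\cdot\zeta\le0$.

The set $U_\nu=v^{-1}(H_\nu)$ is a nonempty union of components of $\overline G\setminus v^{-1}(S_\nu)$. By Step 1 and (a), both $U_\nu$ and $U_\nu\cap\partial G$ are nonempty and connected.

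\emph{Step 3. No Jordan curve $\Gamma\subset U_\nu\cap G$ surrounds a point of $F$.}

Let $V$ be the inside of $\Gamma$. For $\nu'$ near $\nu$ we have $\Gamma\subset U_{\nu'}$. The connected set $U_{-\nu'}$ then misses $\Gamma$ and meets $\partial G$, so it misses $\overline V$. Let $B\subset\Delta\setminus v(\Gamma)$ be a small disk about $y$. It follows that $v(\overline V)\cap B$ lies in a closed sector $\Sigma$ with vertex $y$, axis $\nu$ and opening less than $\pi$. Take a triangle $T=\{x\in\Sigma:(x-y)\cdot\nu<t\}$ with closure in $B$, and let $S$ be its base. Then $V\cap v^{-1}(T)$ is open and closed in $\overline G\setminus v^{-1}(S)$, and it misses $\partial G$. By Step 1 it is empty.

\emph{Step 4. The fiber $F$ is connected.}

Let $z_0,z_1\in F$, and fix a continuous branch of $\arg\frac{z-z_0}{z-z_1}$ on $\partial G$. By Step 3, closed curves in $U_\nu$ have winding number zero about $z_0$ and $z_1$. So there is a unique branch $\beta_\nu$ on $U_\nu$ that agrees with the fixed one on $U_\nu\cap\partial G$. A path in $U_\nu$ from $z$ to $\partial G$ stays in $U_{\nu'}$ for $\nu'$ near $\nu$, by (b). Thus $\beta_\nu(z)$ is locally constant in $\nu$, and by (c) it is independent of $\nu$. We obtain a continuous branch on all of $\overline G\setminus F$. Hence no Jordan curve in $G\setminus F$ separates two points of $F$, and the compact set $F$ is connected.

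\emph{Step 5. Fibers over $y\in\partial P$ are connected.}

Such a fiber meets $\partial G$ in one point. If it is disconnected, some Jordan curve $\Gamma\subset G\setminus v^{-1}(y)$ surrounds a point $z_1$ of it. Let $V$ be the inside of $\Gamma$. Since $\partial P$ is rectifiable, there is a disk $B$ about $y$ with $\overline B\cap v(\Gamma)=\emptyset$ and with $\partial B\cap\partial P$ finite. As $B\not\subset P$, we have $\deg(v,V,\cdot)=0$ on $\overline B$.

The fiber over $x\in\overline B\cap\Delta$ is connected and misses $\Gamma$. If it met $V$, it would lie in $V$, and then $\deg(v,V,x)=\deg(v,G,x)=\pm1$. Therefore $v(V)\cap\overline B\subset\partial P$. Let $V'$ be the component of $v^{-1}(B)$ that contains $z_1$. Then $\overline{V'}\subset V$ and $v(\partial V')\subset\partial B\cap\partial P$. The outer boundary of $V'$ is a continuum, so it is mapped to a single point $x\ne y$. Thus $v^{-1}(x)$ separates $z_1$ from $\partial G$, contrary to Step 1.
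\end{proof}

Combining the proposition with (K3), we obtain the following.

\begin{corollary}\label{cor}
In the setting of Proposition \ref{unfold}, let $1<q<\infty$ and $\ep>0$. There is a homeomorphism $h:\overline G\to P$ in $W^{1,q}(G)$ that equals $u$ on $\partial G$ and satisfies \eqref{dom} in $G$ with $\|g\|_{L^q(G)}<\ep$.
\end{corollary}

\section{Proof of Theorem \ref{A}}

\begin{proof}[\bf Proof of Theorem \ref{A} (1)]
\emph{Step 1. Boundary points.} For $j\ge4$ let $J_{j,k}=[\theta_{j,k}-s_j,\theta_{j,k}+s_j]$. Choose points $x_{j,k}$, with $x_{j,k+2^j}=x_{j,k}+2\pi$, such that
\[
|x_{j,k}-\theta_{j,k}|<\frac{s_j}{10},\qquad\int_{J_{j,k}}\varrho(x_{j,k},b)\,db\le\frac5{s_j}\iint_{J_{j,k}^2}\varrho .
\]
Averaging the triangle inequality over $b\in J_{j,k}\cap J_{j,k+1}$ gives
\begin{equation}\label{djk}
d_{j,k}:=\varrho(x_{j,k},x_{j,k+1})\lesssim s_j^{-2}\iint_{(J_{j,k}\cup J_{j,k+1})^2}\varrho .
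\end{equation}
Infinite values are allowed here.

\emph{Step 2. Nested curves.} Let $\gamma_{j,k}$ be the hyperbolic geodesic of $\D$ from $e^{i\psi(x_{j,k})}$ to $e^{i\psi(x_{j,k+3})}$. Since $3.2\,s_4<\pi/2$, \eqref{psi} shows that it is a polar graph over the interval $(\psi(x_{j,k}),\psi(x_{j,k+3}))$. By Lemma \ref{dist},
\begin{equation}\label{gjk}
\ell(f(\gamma_{j,k}))\lesssim d_{j,k}+d_{j,k+1}+d_{j,k+2}.
\end{equation}
Let $R_j(\vartheta)\in(0,1)$ be the least radius at which the ray of argument $\vartheta$ meets $\bigcup_k\gamma_{j,k}$. This function is continuous and piecewise smooth, and $R_j\to1$ uniformly. An interval $[x_{j+1,l},x_{j+1,l+3}]$ is shorter than $1.6\,s_j$, whereas $x_{j,k+3}-x_{j,k+1}>1.8\,s_j$. So it lies in some $(x_{j,k},x_{j,k+3})$, and then $\gamma_{j,k}$ separates $\gamma_{j+1,l}$ from $0$. Hence $R_j<R_{j+1}$. Define
\[
P_{j,k}=f\big(\{\rho e^{i\vartheta}:R_j(\vartheta)\le\rho\le R_{j+1}(\vartheta),\ \psi(x_{j,k})\le\vartheta\le\psi(x_{j,k+1})\}\big).
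\]
The inner side of $P_{j,k}$ lies in $f(\gamma_{j,k-2}\cup\gamma_{j,k-1}\cup\gamma_{j,k})$. The outer side lies in the images of boundedly many neighboring geodesics of level $j+1$. The side $\vartheta=\psi(x_{j,k})$ is part of the hyperbolic geodesic from a point $y\in f(\gamma_{j,l})$, $l\in\{k-2,k-1\}$, to $\varphi(e^{ix_{j,k}})$. Its length is therefore at most
\[
Cd(y,\varphi(e^{ix_{j,k}}))\lesssim\ell(f(\gamma_{j,l}))+d_{j,k-2}+d_{j,k-1}.
\]
The fourth side is estimated in the same way. For $z\in Q_{j,k}$, all intervals that enter these estimates through \eqref{djk} lie within $4s_j<100\,\delta(z)$ of $\arg z$. Thus
\begin{equation}\label{per}
\ell(\partial P_{j,k})\lesssim\delta(z)^{-2}\iint_{J_z^2}\varrho,\qquad z\in Q_{j,k}.
\end{equation}
For $|z|\le r_4$ the interval $J_z$ contains a full period, so the right side also bounds the length of the $f$-image of the graph of $R_4$. Mollifications of $R_j$ converge in $W^{1,1}$. Hence we may make every $R_j$ smooth while keeping these bounds, the inequalities $R_j<R_{j+1}<1$, and the convergence $R_j\to1$.

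\emph{Step 3. The diffeomorphism.} The points $x_{j,k}$ of two consecutive levels are ordered like the points $\theta_{j,k}$. So there are lifts $\vartheta_{r_j}$ of circle diffeomorphisms with $\vartheta_{r_j}(\theta_{n,k})=\psi(x_{n,k})$ for $n\in\{j-1,j\}$, $n\ge4$. For $r_j<r<r_{j+1}$ let $\vartheta_r$ be a convex combination of $\vartheta_{r_j}$ and $\vartheta_{r_{j+1}}$, chosen so that the family is smooth in $r$. Take a smooth function $R(r,\vartheta)$, periodic in $\vartheta$, with $\partial_rR>0$ and $R(r_j,\cdot)=R_j$. The map
\[
h_1(re^{i\theta})=f\big(R(r,\vartheta_r(\theta))e^{i\vartheta_r(\theta)}\big)
\]
extends over the central disk to a homeomorphism as in Lemma \ref{grid}, and $h_1(Q_{j,k})=P_{j,k}$. That lemma and \eqref{per} give a diffeomorphism $h$ satisfying \eqref{point}. Since $h(Q_{j,k})=P_{j,k}$, it extends continuously by $\varphi$. So $h\in\HH$.

\emph{Step 4. The energy.} By \eqref{point}, Jensen's inequality and Fubini's theorem,
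\[
I_m(h)\lesssim\int_0^\pi\int_0^{2\pi}\int_{t/200}^1\Phi\Big(\frac{\varrho(a,a+t)}s\Big)w(s)\,\frac{ds}s\,da\,dt .
\]
If $\alpha<p$, choose $\beta<q$ in \eqref{index}. For $s\ge t/200$ we have
\[
\Phi(\varrho/s)w(s)\lesssim(t/s)^{q-\beta}\,\Phi(\varrho/t)\,w(t/200).
\]
Integration in $s$ gives $I_m(h)\lesssim\U_m(\varphi)$. For $\alpha<p-1$, Lemma \ref{trace} completes the proof of \eqref{comp}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A} (2)]
By Lemma \ref{trace} it suffices to assume the condition on $\varphi$ and to find a map of finite energy in $\HH$.

\emph{Step 1. Scales.} Let $\omega(t)=\sup_{0\le s\le t}N(s)$. We choose integers $3\le n_1<n_2<\cdots$ and numbers $c_j\ge1$ such that, with $\tau_j=2\pi2^{-n_j}$,
\begin{equation}\label{sum}
\sum_jc_j\,\omega(\tau_j)^p<\infty .
\end{equation}
Suppose that $\lambda>p-1$. Since $N$ is even and subadditive, $\omega(t)^p\lesssim t^{-1}\int_0^tN^p$. By Fubini's theorem, \eqref{crit} implies $\int_0^1\omega^pL^{\lambda-p}\,dt/t<\infty$. So \eqref{sum} holds with $n_j=2^{j+1}$ and $c_j=2^{j(\lambda-p+1)}$. If $(p,\lambda)=(1,0)$, then $\varphi$ is an integrable map into the separable space $(Y,d)$. Approximation by simple maps shows that $\omega(t)\to0$ as $t\to0$. We take $c_j=1$ and let $n_j$ grow fast enough.

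Let $Z_j=\theta_0+\tau_j\mathbb Z$. Given $\theta$, let $a\in Z_j$ and $b\in Z_{j+1}$ be the largest elements not exceeding $\theta$, and put
\[
B_j(\theta)=\varrho(a,a+\tau_j)+\varrho(a,b)+\varrho(b,b+\tau_{j+1}),\qquad e_j=\int_0^{2\pi}B_j^p\,d\theta .
\]
The mean of $e_j$ over $\theta_0\in[0,2\pi]$ is at most $C\omega(\tau_j)^p$. Fix $\theta_0$ with $\sum c_je_j<\infty$. By Lemma \ref{dist}, the radii that end at $e^{i\psi(a)}$, $a\in Z_j$, then have $f$-images of finite length.

\emph{Step 2. Convex cells.} Choose $\rho_j\uparrow1$ so that for every $a\in Z_j$ the curve $f([\rho_j,1)e^{i\psi(a)})$ is shorter than $\min_{a'\in Z_j}\varrho(a',a'+\tau_j)$. Let $\Pi_j\subset\D$ be the convex hyperbolic polygon with vertices $\rho_je^{i\psi(a)}$, $a\in Z_j$. By \eqref{psi}, $0\in\inte\Pi_j$, and hence $\Pi_j\subset\inte\Pi_{j+1}$. Parametrize $f(\partial\Pi_j)$ by $\kappa_j$, where $\kappa_j(a)=f(\rho_je^{i\psi(a)})$ for $a\in Z_j$ and $\kappa_j$ has constant speed on $[a,a+\tau_j]$. By Lemma \ref{dist}, the length of this side is at most $C\varrho(a,a+\tau_j)$.

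The radii through the vertices of $\Pi_j$ cut $\Pi_{j+1}\setminus\inte\Pi_j$ into closed cells. Each is the intersection of $\Pi_{j+1}$ with three hyperbolic half-planes, so it is convex. Its image $P$ under $f$ is a closed Lipschitz Jordan domain, and $d_P\lesssim d$ on $P$ by Lemma \ref{dist}.

\emph{Step 3. A map with folds.} Let $P$ correspond to $[a,a+\tau_j]$. We map the rectangle $[0,1]\times[a,a+\tau_j]$ into $P$. Use $\kappa_j$ on $s=0$ and $\kappa_{j+1}$ on $s=1$. Map the other two sides with constant speed onto the radial sides of $P$. For $b\in Z_{j+1}\cap(a,a+\tau_j)$, map $[0,1]\times\{b\}$ with constant speed onto the $d_P$-geodesic from $\kappa_j(b)$ to $\kappa_{j+1}(b)$. The length of this geodesic is at most a constant times
\[
d(\kappa_j(b),\varphi(e^{ia}))+\varrho(a,b)+d(\varphi(e^{ib}),\kappa_{j+1}(b)).
\]
It follows that all four sides of each strip $[0,1]\times[b,b+\tau_{j+1}]$ go to curves of length at most $CB_j(b)$. Rescale the strip to a square and fill it by geodesic coning to one of its boundary values in the CAT(0) space $P$. This gives a Lipschitz map $u(s,\theta)$ with
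\[
|\partial_su|+\tau_{j+1}|\partial_\theta u|\lesssim B_j(\theta).
\]

We place the $j$th layer in the annulus $t_{j+1}\le\delta\le t_j$, with $s=0$ at $\delta=t_j$. If $(p,\lambda)=(1,0)$, take $t_j=2^{-n_{j+1}}$ and $s$ affine in $\delta$. Then $|Du|\lesssim B_j/t_j$, and the layer has energy at most $Ce_j$.

If $\lambda>p-1$, take $t_j=2^{-n_{j+2}}\approx\tau_{j+1}^2$ and $s$ affine in $\log\delta$. In the layer we have $L(\delta)\approx2^j$ and
\[
|Du|\lesssim B_j\big(2^{-j}\delta^{-1}+\tau_{j+1}^{-1}\big)\lesssim2^{-j}\delta^{-1}B_j .
\]
Also $B_j\le(e_j/\tau_{j+1})^{1/p}\lesssim\delta^{-1}$, so $\log(e+|Du|)\lesssim2^j$. For both values of $m$, the energy of the layer is at most
\[
Ce_j\,2^{j(\lambda-p)}\int_{t_{j+1}}^{t_j}\frac{dt}t\approx c_je_j .
\]
Fill the central disk by a Lipschitz map into $f(\Pi_1)$. We have obtained a locally Lipschitz map $u$ of $\D$ with $I_m(u)<\infty$.

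\emph{Step 4. Removing the folds.} Apply Corollary \ref{cor} with $q=p+1$ and summable errors in the central disk and in each polar rectangle that corresponds to a cell. The resulting maps fit together to a homeomorphism $\D\to\Omega$ in $W^{1,p+1}_{\rm loc}$. It extends continuously by $\varphi$, since it takes each rectangle onto its cell. Now (K4) gives $h\in\HH$ with $|Dh|\le|Du|+g$ and $g\in L^{p+1}(\D)$. The weight $w(\delta)$ is integrable to every finite power, so $\E(g)<\infty$ by H\"older's inequality. Thus $I_m(h)<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A} (3)]
There are smooth functions $\chi(r)$ that increase from $0$ to $1$ within a compact subset of any given interval $(a,1)$ and have $\E(\chi')$ arbitrarily small. To see this, take $\chi'=c/(\delta L(\delta))$ for $t_1<\delta<t_0$ and $\chi'=0$ elsewhere. The normalizing constant $c$ tends to $0$ as $t_1\to0$. If $\alpha>p-1$, or if $p=1$, $\alpha=0$ and $\lambda<0$, then $\E(1/(\delta L))<\infty$, so $\E(\chi')\to0$. If $p>1$, $\alpha=p-1$ and $\lambda\le p-1$, then $\E(\chi')\lesssim c^{p-1}$. Mollify $\chi$ to make it smooth.

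Fix $h_0\in\HH$, and set $h(re^{i\theta})=h_0(\rho(r)e^{i\theta})$ with $\rho=\sum_{k\ge1}2^{-k}\chi_k$. Here $\chi_k$ is as above, $\chi_k'$ is supported in $(a_k,a_{k+1})$, and $1/2<a_k\uparrow1$. For $r\le a_1$ we have $Dh=0$. For $a_k\le r\le a_{k+1}$ we have $\rho\le1-2^{-k}$, so $|Dh|\le M_k(1+\chi_k')$, where $M_k$ depends only on $h_0$ and $k$. The weight is integrable. Choosing $a_1,\chi_1,a_2,\chi_2,\dots$ in turn, we make the energy of the $k$th annulus less than $2^{-k}\ep$. Finally, replace $\rho$ by a function with positive derivative that is linear near $0$ and sufficiently close to $\rho$ in the fine $C^1$ topology of $[0,1)$. Then $h\in\HH$ and $I_m(h)<2\ep$.
\end{proof}

\section{Proof of Theorem \ref{B}}

In the cases of Theorem \ref{A} (3), take $h$ of small energy and $g=|Dh|$. In all other cases Theorem \ref{A} provides $h_0\in\HH$ with $I_m(h_0)<\infty$. We shall smooth $u$, join it to $h_0$ near $\T$, and remove the folds. Constants may now depend on $u$ and $h_0$.

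\emph{Step 1. A cutoff.} Put $k=|Du|+|Dh_0|$ and $\phi(z)=d(u(z),h_0(z))$. The two maps have the same radial limits, so
\begin{equation}\label{phi}
\phi(re^{i\theta})\le\int_r^1k(se^{i\theta})\,ds\qquad\text{a.e.}
\end{equation}
We have $k\in L^1(\D)$. This is trivial if $(p,\alpha,\lambda)=(1,0,0)$, and otherwise follows from \eqref{H1}, or from \eqref{H2} and \eqref{12}. Hence $\phi\in L^1(\D)$ and $u\in Y$ almost everywhere. Absolute continuity on lines gives $\phi\in W^{1,1}(\D)$ with $|\nabla\phi|\le k$. By the Sobolev embedding, $\Phi(\phi)$ is locally integrable.

We claim that there is a radial $\chi\in C_c^\infty(\D)$, with $0\le\chi\le1$ and equal to $1$ on any prescribed compact set, for which $\E(\phi|\nabla\chi|)$ is as small as we wish. By mollification it suffices to find a Lipschitz $\chi$.

If $\alpha<p-1$, let $\chi$ change linearly in $t<\delta<2t$. By \eqref{phi} and \eqref{H1}, $\phi/\delta$ has finite energy near $\T$, and the claim follows as $t\to0$. If $(p,\alpha,\lambda)=(1,0,0)$, the same $\chi$ gives $\E(\phi|\nabla\chi|)\lesssim\int_{\{\delta<2t\}}k$.

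Let $\alpha=p-1$ and $\lambda>p-1$. Call $t\in(0,1/2)$ good if $\int_0^{2\pi}k((1-t)e^{i\theta})\,d\theta\le1/t$. By \eqref{12}, the other values of $t$ have finite $dt/t$-measure. So $1/(tL(t))$ has infinite integral over the good values in any interval $(0,t_0)$. We can therefore take $|\nabla\chi|\le1/(\delta L(\delta))$, with $\nabla\chi=0$ unless $\delta$ is good and less than $t_0$. The circular means of $\phi$ are bounded near $\T$ by \eqref{phi}, so $\phi\lesssim1/\delta$ on almost every good circle. For both values of $m$ this gives
\[
\Phi(\phi|\nabla\chi|)\,w(\delta)\lesssim\phi^p\,\delta^{-1}L^{\lambda-p}(\delta).
\]
The right side is integrable near $\T$ by \eqref{phi}, \eqref{H2} and \eqref{12}. The claim follows as $t_0\to0$.

Fix $\chi$ so that $g_0=(1-\chi)|Dh_0|+\phi|\nabla\chi|$ has small energy. Let $K\subset\inte K'$ be closed disks in $\D$, centered at $0$, with $\operatorname{supp}\chi\subset\inte K$.

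\emph{Step 2. Smoothing inside $\Omega$.} Let $\eta_\sigma$ be a standard mollifier of small radius $\sigma$. Since $\Omega$ is dense in the separable space $(Y,d)$, there is a measurable $u':K'\to\Omega$ with finitely many values and with $\int_{K'}d(u,u')$ arbitrarily small. Choose it so that, for every $1$-Lipschitz function $F$ on $(Y,d)$,
\[
\|\eta_\sigma*(F\circ u')-\eta_\sigma*(F\circ u)\|_{C^1(K)}\le\sigma .
\]
For $z\in K$ define a probability measure $\mu_z$ on the compact set $X=u'(K')\cup h_0(K)\subset\Omega$ by
\[
\int F\,d\mu_z=\chi(z)\,\big(\eta_\sigma*(F\circ u')\big)(z)+(1-\chi(z))\,F(h_0(z)).
\]
Let $F$ be $1$-Lipschitz. Since $u$ takes its values in $\overline\Omega$, we have $|\partial_\zeta(F\circ u)|\le|Du\,\zeta|$. Also $|\eta_\sigma*(F\circ u)-F\circ h_0|\le\eta_\sigma*\phi+C\sigma$ on $K$. Therefore
\begin{equation}\label{bar}
\Big|\partial_\zeta\int F\,d\mu_z\Big|\le\chi\,\eta_\sigma*|Du\,\zeta|+(1-\chi)|Dh_0|+|\nabla\chi|\,\eta_\sigma*\phi+C\sigma .
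\end{equation}
The right side is continuous and independent of $F$, and $C$ is independent of $\sigma$.

Exhaust $\Omega$ by increasing closed Jordan polygons. Their length metrics decrease to $\lambda_\Omega=d$ on $X\times X$, uniformly by Dini's theorem, and they are Euclidean near the diagonal. So one of these polygons $P$ satisfies $X\subset\inte P$ and $d_P\le(1+\sigma)d$ on $X\times X$. Let $\tilde u(z)$ be the barycenter of $\mu_z$ in $P$. Then $\tilde u=h_0$ near $\partial K$, and we put $\tilde u=h_0$ outside $K$. By (K2) and Kantorovich--Rubinstein duality,
\[
|\tilde u(z)-\tilde u(z')|\le(1+\sigma)\sup_F\int F\,d(\mu_z-\mu_{z'}),\qquad z,z'\in K .
\]
Thus $\tilde u$ is Lipschitz on $K$, and $|D\tilde u\,\zeta|$ is at most $1+\sigma$ times the right side of \eqref{bar}. Now
\[
(\eta_\sigma*|Du\,\zeta|)(z)\le|Du(z)\zeta|+\int\eta_\sigma(y)\,|Du(z-y)-Du(z)|\,dy .
\]
Translations are continuous in the Orlicz space $L^\Phi$, since $\Phi$ is doubling. We conclude that
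\[
|D\tilde u\,\zeta|\le|Du\,\zeta|+g_0+g_\sigma\qquad\text{a.e. in }\D,
\]
where $g_\sigma$ is supported in $K$, does not depend on $\zeta$, and satisfies $\E(g_\sigma)\to0$ as $\sigma\to0$. Fix a small $\sigma$.

\emph{Step 3. Removing the folds.} The set $G=h_0^{-1}(\inte P)$ is a Lipschitz Jordan domain that contains $K$. The map $\tilde u:\overline G\to P$ is Lipschitz and equals $h_0$ on $\partial G$. Apply Corollary \ref{cor} with $q=p+1$, and extend the result by $h_0$. This gives a homeomorphism of $\overline\D$ onto $\overline\Omega$. Apply (K4), including its last assertion, in a disk $G'$ with $\overline G\subset G'$ and $\overline{G'}\subset\D$. We obtain $h\in\HH$ with $|Dh\,\zeta|\le|D\tilde u\,\zeta|+g_1$, where $g_1$ vanishes outside $G'$ and is arbitrarily small in $L^{p+1}$. Then $\E(g_1)$ is small too. By doubling, $g=g_0+g_\sigma+g_1$ can be made to satisfy $\E(g)<\ep$. This proves \eqref{dom}.

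For either matrix norm, \eqref{dom} implies $|Dh|\le|Du|+\sqrt2\,g$. Take maps $h_n$ with $\E(g_n)\to0$ and $g_n\to0$ almost everywhere. We have $\Phi(|Du|+\sqrt2\,g_n)\lesssim\Phi(|Du|)+\Phi(g_n)$. If $\Phi$ is increasing, the generalized dominated convergence theorem gives $\limsup I_m(h_n)\le I_m(u)$. Since $\HH\subset\FF$, this proves \eqref{equal}. \qed

\section{Examples}

In this section $h$ is the map of Theorem \ref{A} (1), and constants may depend on $\Omega$ and $\varphi$.

\begin{example}
Let $\partial\Omega$ be rectifiable. Then $\varrho$ is bounded and $\int_0^{2\pi}\varrho(a,a+t)\,da\le t\,\ell(\partial\Omega)$. By \eqref{index} with $q=1$,
\[
\U_m(\varphi)\lesssim\int_0^1t\,\Phi(1/t)\,w(t)\,dt .
\]
Since $I_m$ decreases as $\alpha$ grows, $I_m(h)$ is finite if $\alpha>p-2$, or if $\alpha=p-2$ and $\lambda<-1$. So part (1) of \cite[Theorem 1.1]{X} needs only rectifiability.
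\end{example}

\begin{example}
Let $\alpha=-1$ and $\lambda<-1$. By Theorem \ref{A}, the exact criterion for finite $I_1$ is $\U_1(\varphi)<\infty$. For the identity map of $\overline\D$ we have $I_1<\infty$ but $\U_2=\infty$. Thus in this case $I_1$ cannot be described by the integral $\U$ of \cite{X}.
\end{example}

The integral $\mathcal V$ of $\varphi^{-1}$ in \cite{X} describes the energy only for $p=2$. The next example gives an integral of $\varphi^{-1}$ that works for all $p>1$. For $p=2$ and $\alpha=\lambda=0$ it is the logarithmic integral of \cite{AIMO}.

\begin{example}
Let $\Omega$ be an internal chord-arc domain, that is, let $\partial\Omega$ be rectifiable and $\lambda_\Omega(x,y)$ comparable to the length of the shorter boundary arc from $x$ to $y$. Let $p>1$, $\alpha<p-1$, $m=1$ and $\mathcal A(s)=\int_s^1t^{1-p}w(t)\,dt$. Then $I_1(h)<\infty$ if and only if
\[
\int_{\partial\Omega}\int_{\partial\Omega}\lambda_\Omega(x,y)^{p-2}\,\mathcal A\Big(\frac{|\varphi^{-1}(x)-\varphi^{-1}(y)|}2\Big)\,|dx|\,|dy|<\infty .
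\]
\end{example}

\begin{proof}
Choose $t_0\in(0,1)$ so that for $t\le t_0$ every arc $\Gamma=\varphi(e^{i[a,a+t]})$ has length at most $\ell(\partial\Omega)/2$. Then
\[
\varrho(a,a+t)^p\approx\ell(\Gamma)^p\approx\int_\Gamma\int_\Gamma\lambda_\Omega(x,y)^{p-2}\,|dx|\,|dy| .
\]
Multiply by $t^{-p}w(t)$ and integrate in $a$ and in $t\le t_0$. A pair $x,y$ whose preimages have angular distance $s$ receives the weight $\int_0^{t_0}(t-s)_+\,t^{-p}w(t)\,dt$. For small $s$ this is comparable to $\mathcal A(s/2)$. The remaining parts of both double integrals are finite, because $\varrho$ is bounded and $\lambda_\Omega^{p-2}$ is integrable. Now use \eqref{comp}.
\end{proof}

\begin{example}
The error $g$ in Theorem \ref{B} cannot be omitted, since $u$ may be constant on a disk. Nor can we drop the condition that $u$ takes its values in $\overline\Omega$. For the boundary maps of \cite{KO} mentioned in the introduction, the left side of \eqref{equal} is infinite, while the infimum over extensions with values in $\R^2$ is finite.
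\end{example}

\begin{thebibliography}{99}
\bibitem{AIMO} K. Astala, T. Iwaniec, G. J. Martin and J. Onninen, \emph{Extremal mappings of finite distortion}, Proc. London Math. Soc. 91 (2005).
\bibitem{B} R. L. Bishop, \emph{The intrinsic geometry of a Jordan domain}, arXiv:math/0512622.
\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970.
\bibitem{G} E. Gagliardo, \emph{Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili}, Rend. Sem. Mat. Univ. Padova 27 (1957).
\bibitem{IKO} T. Iwaniec, L. V. Kovalev and J. Onninen, \emph{Diffeomorphic approximation of Sobolev homeomorphisms}, Arch. Ration. Mech. Anal. 201 (2011); arXiv:1009.0286.
\bibitem{IMS} T. Iwaniec, G. J. Martin and C. Sbordone, \emph{$L^p$-integrability and weak type $L^2$-estimates for the gradient of harmonic mappings of $\D$}, Discrete Contin. Dyn. Syst. Ser. B 11 (2009).
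\bibitem{IO} T. Iwaniec and J. Onninen, \emph{Monotone Sobolev mappings of planar domains and surfaces}, Arch. Ration. Mech. Anal. 219 (2016); arXiv:1505.06439.
\bibitem{KKO} P. Koskela, A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions onto John domains}, J. Funct. Anal. 279 (2020).
\bibitem{KLZZ} P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and the inner distance}, arXiv:2611.24317.
\bibitem{KWX} P. Koskela, Z. Wang and H. Xu, \emph{Controlled diffeomorphic extension of homeomorphisms}, Nonlinear Anal. 177 (2018).
\bibitem{KO} A. Koski and J. Onninen, \emph{The Sobolev Jordan--Sch\"onflies problem}, Adv. Math. 413 (2023); arXiv:2008.09947.
\bibitem{KOX} A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev homeomorphic extensions via internal distances}, arXiv:2503.21132.
\bibitem{K} L. V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. 51 (2019).
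\bibitem{PS1} A. Petrunin and S. Stadler, \emph{Monotonicity of saddle maps}, arXiv:1707.02367.
\bibitem{PS2} A. Petrunin and S. Stadler, \emph{Metric minimizing surfaces revisited}, arXiv:1707.09635.
\bibitem{P} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{S} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).
\bibitem{V} G. C. Verchota, \emph{Harmonic homeomorphisms of the closed disc to itself need be in $W^{1,p}$, $p<2$, but not $W^{1,2}$}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem{X} H. Xu, \emph{Weighted estimates for diffeomorphic extensions of homeomorphisms}, arXiv:1905.09330.
\bibitem{Z} Y. Zhu, \emph{Homeomorphic extensions in bi-Orlicz-Sobolev spaces}, arXiv:2601.14486.
\end{thebibliography}

\end{document}
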